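\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\renewcommand{\k}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Db}{\operatorname{Db}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
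\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Eisenstein integrals and Li positive $K$ types]{Eisenstein Integrals over Orbits in the Flag Variety and the Classification of Li Positive $K$ Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun expressed the matrix coefficients of bottom layer $K$ types as Eisenstein integrals, and deduced that many minimal $K$ types are Li positive. We give an integral formula for all $K$ types of all irreducible $(\g,K)$ modules, and we determine when Li positivity holds. The infinitesimal character must be real, and the $K$ type must consist of square integrable sections on the orbit attached to the module. These two conditions are also sufficient. For principal series we turn them into linear inequalities indexed by roots. As an application we prove Sun's conjecture that a $K$ type which is small compared with the infinitesimal character is Li positive. For split groups our bound is optimal for every $K$ type.
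\end{abstract}

\maketitle

\section{Introduction and notations}

\subsection{Notations}
Throughout, $G$ is a connected semisimple Lie group with finite center, not necessarily linear. We fix a Cartan involution $\theta$, with maximal compact subgroup $K$ and decomposition $\g_0=\k_0+\p_0$. Dropping the subscript means complexification. Let $K_\C$ be the complexification of $K$, let $G_\C$ be the adjoint group of $\g$, and let $U\subset G_\C$ be the compact form with Lie algebra $\fu_0=\k_0+i\p_0$. We use the same letter for an element of $K_\C$ and its image in $G_\C$.

Let $X$ be the flag variety of $\g$ and $\h$ the abstract Cartan subalgebra. The positive roots are the weights on the tangent spaces of $X$, and $\rho$ is their half sum. A weight is real if it lies in the real span of the roots, and $\lambda\mapsto\bar\lambda$ is the corresponding conjugation. We abbreviate $\la\lambda,\beta^\vee\ra$ to $\lambda_\beta$. When a point $x\in X$ with stabilizer $B$ has been chosen, $H$ denotes the Iwasawa projection of $G_\C=UB$. Thus $e^{\mu(H(ub))}=|b^\mu|$ for $\mu$ in the root lattice.

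For a $(\g,K)$ module $M$ of finite length, $M^c$ is the contragredient and $M(\alpha)$ is the isotypic component of a $K$ type $\alpha$. We write $\ell(gv)$ for the matrix coefficient of $v\in M$ and $\ell\in M^c$. Following \cite{Su1}, we call $\alpha$ \emph{Li positive} in $M$ if $M(\alpha)\ne0$ and, for some $K$ invariant inner product on $M(\alpha)$, the compression of $\exp Y$ to $M(\alpha)$ is positive semidefinite for every $Y\in\p_0$.

\subsection{Earlier work}
Flensted-Jensen \cite{FJ} gave an integral formula, with positive integrand, for the minimal $K$ type of a discrete series. Li \cite{Li} used such positivity to prove the nonvanishing of theta lifts. Sun (\cite[Theorem 6.4]{Su1}, see also \cite{Su2}) extended the formula to the bottom layer of a cohomologically induced module. He deduced that the minimal $K$ type of an irreducible unitary representation with nonzero cohomology is Li positive. At the end of \cite{Su1} he proposed the following, leaving the meaning of ``small'' open: in an irreducible module with real infinitesimal character $\lambda$, every $K$ type that is small compared with $\lambda$ is Li positive.

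Positivity at real infinitesimal character was studied further by Sun \cite{Su3}, and for principal series of $\mathrm{GL}_n(\R)$ by Chen \cite{Ch}. We claim nothing new for minimal $K$ types. Our subject is arbitrary $K$ types, for which we know of no earlier necessary and sufficient condition.

\subsection{The integral}
Let $M$ be an irreducible $(\g,K)$ module. Choose its infinitesimal character $\lambda$ so that $\re\lambda$ is dominant. Beilinson and Bernstein attach to $M$ a $K_\C$ orbit $Q=K_\C x=K_\C/S$ in $X$ and an equivariant twisted connection $\tau$ on $Q$. Let $\cE$ be the tensor product of $\tau$ with the determinant of the normal bundle of $Q$. Its fibre $E$ at $x$ is an irreducible representation of $S$, and its sections are the regular functions $v:K_\C\to E$ with $v(ks)=s^{-1}v(k)$. There is an inner product on $E$ that makes the integrand below a density on $K_\C/S$. Define
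\[
 M^+=\Big\{v\in\Gamma(Q,\cE)\ \Big|\ \int_{K_\C/S}\|v(k)\|^2e^{2(\re\lambda+\rho)H(k)}\,dk<\infty\Big\}.
\]
The function $m_\lambda(g)=e^{2(\lambda+\rho)H(g)}$ on $G_\C$ is a smooth section of a line bundle on $X$. We write $\Db_\lambda$ for the sheaf of distributions dual to the sections of this bundle.

\begin{theorem}\label{T:integral}
The space $M^+$ is a finite dimensional $K$ submodule of $M$. There is an irreducible module $M'\supset M^+$, equal to $M$ if $\lambda$ is real, and a sesquilinear map $[\,,\,]:M\times M'\to\Db_\lambda(X)$ with values supported on $\overline Q$, such that the following hold.
\begin{enumerate}
\item The pairing $(v,w)=\la[v,w],m_\lambda\ra$ is nondegenerate and $K$ invariant. Hence every element of $M^c$ is of the form $(\,\cdot\,,w)$.
\item For all $v\in M$, $w\in M'$ and $Y\in\p_0$,
\[
 (\exp(2Y)v,w)=\la\exp(Y)[v,w],m_\lambda\ra .
\]
\item If $v,w\in M^+$, this is the absolutely convergent integral
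\begin{equation}\label{E:integral}
 (\exp(2Y)v,w)=\int_{K_\C/S}(v(k),w(k))\,e^{2(\lambda+\rho)H(\exp(Y)k)}\,dk .
\end{equation}
\end{enumerate}
\end{theorem}

Since $G=K\exp\p_0$, this gives every $K$ finite matrix coefficient of $M$. For a discrete series $Q$ is closed, and \eqref{E:integral} is Flensted-Jensen's integral.

\subsection{Li positivity}
Our main result says that \eqref{E:integral} accounts for all cases of positivity. We state it for an arbitrary $K$ submodule, so that it also separates the different copies of one $K$ type.

\begin{theorem}\label{T:main}
Let $M$ be irreducible and let $W\subset M$ be a finite dimensional $K$ submodule. Let $w\mapsto\ell_w$ be a nonzero, conjugate linear, $K$ equivariant map from $W$ to $M^c$. Then
\begin{equation}\label{E:positive}
 \ell_w(\exp(Y)w)\ge0\qquad\text{for all } w\in W,\ Y\in\p_0
\end{equation}
if and only if $\lambda$ is real, $W\subset M^+$, and $\ell_w=c\,(\,\cdot\,,w)$ for a constant $c>0$.

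In particular, a $K$ type $\alpha$ occurring in $M$ is Li positive if and only if $\lambda$ is real and $M(\alpha)\subset M^+$.
\end{theorem}

For real $\lambda$, the space $M^+$ is the lowest piece of the Hodge filtration of Schmid and Vilonen \cite{SV}; see Section \ref{S:examples}. For principal series, Theorem \ref{T:explicit} replaces the condition $M(\alpha)\subset M^+$ by explicit inequalities.

\subsection{Small $K$ types}\label{S:sizes}
Let $\fa_0\subset\p_0$ be maximal abelian, let $M_0$ be its centralizer in $K$, and let $\m$ be the complexified Lie algebra of $M_0$. Identify $\h$ with $\ft+\fa$, where $\ft$ is a Cartan subalgebra of $\m$, so that the positive roots $\Delta^+$ are compatible with a positive system of restricted roots. Let $\Pi$ be the set of simple roots, and let $\Pi_0\subset\Pi$ consist of those in the root system $\Delta_\m$ of $\m$. Write $\rho=\rho_\m+\rho_\fa$.

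A root $\beta\notin\Delta_\m$ is real if $\theta\beta=-\beta$, and complex otherwise. For such $\beta$ put
\[
 Z_\beta=X_\beta+\theta X_\beta\in\k,
\]
where $X_\beta$ is a root vector. For real $\beta$ we scale it so that $X_\beta,-\theta X_\beta,\beta^\vee$ is an $\mathfrak{sl}_2$ triple in $\g_0$.

Let $W_\alpha$ be a representation of type $\alpha$. Let $s_\beta(\alpha)$ be the spectral radius on $W_\alpha$ of $Z_\beta$ if $\beta$ is real, and of $\frac12(\beta^\vee+\theta\beta^\vee)$ for every other root. The \emph{size} of $\alpha$ is $|\alpha|=\max_\beta s_\beta(\alpha)$.

\begin{theorem}\label{T:size}
Let $M$ be irreducible with real dominant infinitesimal character $\lambda$, and let $\alpha$ occur in $M$.
\begin{enumerate}
\item If $\lambda_\beta>|\alpha|+1$ for all $\beta\in\Pi\setminus\Pi_0$, then $\alpha$ is Li positive in $M$.
\item If $G$ is split and $\lambda$ is regular, it is enough that
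\begin{equation}\label{E:split}
 \lambda_\beta>s_\beta(\alpha)-1\qquad\text{for all }\beta\in\Pi .
\end{equation}
\end{enumerate}
The bound \eqref{E:split} is optimal for every split $G$ and every $\alpha$. If it fails for a dominant $\lambda$ outside a certain countable union of hyperplanes, then $\alpha$ occurs, and is not Li positive, in some irreducible module with infinitesimal character $\lambda$.
\end{theorem}

This proves Sun's conjecture for all $G$. The size of $\lambda$ has to be measured by its distance from walls. Section \ref{S:final} shows that the length of $\lambda$ will not do.

Several ideas in the proofs come from elsewhere. Pairings of $\cD$ modules with values in distributions are due to Kashiwara \cite{Kas}. For real $\lambda$, the form $(\,,\,)$ is that of Schmid and Vilonen \cite{SV}. Davis and Vilonen \cite[Proposition 4.7]{DV} proved that it is a convergent positive integral on the lowest Hodge piece (see also \cite{DLY}), and they studied that piece by deforming the parameter. Boundary values of Flensted-Jensen's dual functions were used by Oshima and Matsuki \cite{OM}. The converse direction of Theorem \ref{T:main} rests on the theorem of Furstenberg and Karpelevich on positive eigenfunctions. None of our three theorems uses Hodge theory in its proof.

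\section{Distributions attached to an orbit}

\subsection{Localization}
Let $\cD_\lambda$ be the sheaf of twisted differential operators on $X$, normalized so that $\cD_\rho=\cD_X$. We assume that $\re\lambda$ is dominant and recall the following from \cite{BB,HMSW,Mi}.

The functor $\Gamma$ is exact on $K_\C$ equivariant coherent $\cD_\lambda$ modules. It sends irreducible modules to irreducible $(\g,K)$ modules or to zero, and it is an equivalence if $\lambda$ is regular. An irreducible connection $\tau$ on $Q=K_\C/S$ is given by an irreducible algebraic representation of $S$ whose Lie algebra $\fs$ acts by $\lambda-\rho$. The direct image $\cI$ of $\tau$ has a unique irreducible submodule $\cM$. Every irreducible $(\g,K)$ module with infinitesimal character $\lambda$ is $\Gamma(X,\cM)$ for exactly one pair $(Q,\tau)$.

Put $\partial Q=\overline Q\setminus Q$ and $X^\circ=X\setminus\partial Q$. The sheaf $\cI$ is the direct image of its restriction to $X^\circ$, where it coincides with $\cM$. In local coordinates with $Q=\{y=0\}$, a section of $\cI$ is uniquely a finite sum $\sum_I\partial_y^Iv_I$ with $v_I$ in $\cE$. The largest $|I|$ with $v_I\neq0$ is its \emph{normal order}.

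Since $\lambda-\rho$ restricts to the differential of an algebraic character, $\lambda$ and $\bar\lambda$ agree on $\fs$. So the same representation of $S$ defines $\cD_{\bar\lambda}$ modules $\cM'\subset\cI'$, with the same bundle $\cE$. We put $M'=\Gamma(X,\cM')$. Averaging over the component group of $S$ gives an inner product on $E$ with
\[
 \|s\xi\|^2=e^{2(\lambda+\rho)H(s)}\,|{\det}_{\k/\fs}(s)|^{-2}\,\|\xi\|^2 ,\qquad s\in S .
\]

\subsection{The Poisson transform}
The test functions for $\Db_\lambda$ are the smooth functions $\varphi$ on $G_\C$ with $\varphi(gb)=e^{2(\lambda+\rho)H(b)}\varphi(g)$. The group acts by $\la gT,\varphi\ra=\la T,\varphi(g\,\cdot)\ra$. The sheaf $\cD_\lambda$ acts on $\Db_\lambda$ by holomorphic operators $P$. The sheaf $\cD_{\bar\lambda}$ acts conjugate linearly by antiholomorphic operators $\overline{P'}$, which commute with the former. The infinitesimal action of $Z\in\g$ is $Z+\overline Z$. A local section of $G_\C\to X$ turns all of these into ordinary distributions and differential operators.

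The Poisson transform $\cP T(g)=\la gT,m_\lambda\ra$ is a real analytic function on the symmetric space $U\backslash G_\C$. It is a joint eigenfunction of the invariant differential operators, and its eigenvalue determines the Weyl group orbit of $\lambda$. We use two classical theorems.
\begin{enumerate}
\item[(P1)] (Helgason \cite{He}.) If $\re\lambda$ is dominant, then $\cP$ is injective.
\item[(P2)] (Furstenberg \cite{Fu}, Karpelevich \cite{Kar}.) A nonzero nonnegative joint eigenfunction is the Poisson transform of a positive measure, for some real dominant parameter.
\end{enumerate}
Together they show that if $T\neq0$ and $\cP T\ge0$, then $\lambda$ is real and $T$ is a positive measure.

\subsection{Square integrable sections}
For local sections $v,w$ of $\cE$, define a measure on the corresponding open part of $X^\circ$ by
\begin{equation}\label{E:measure}
 \la[v,w],\varphi\ra=\int_{K_\C/S}(v(k),w(k))\,\varphi(k)\,dk .
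\end{equation}
This pairing is sesquilinear over $\cO$ and $K_\C$ equivariant, and $\k$ spans the tangent spaces of $Q$. So on $X^\circ$ it extends uniquely to a pairing $\cI\times\cI'\to\Db_\lambda$ with $[Pv,P'w]=P\overline{P'}[v,w]$. In coordinates,
\begin{equation}\label{E:local}
 \Big[\sum_I\partial_y^Iv_I,\sum_J\partial_y^Jw_J\Big]=\sum_{I,J}\partial_y^I\,\bar\partial_y^J\,[v_I,w_J].
\end{equation}
The terms on the right are linearly independent, so this pairing is nondegenerate.

For a Zariski open set $V\subset X$, let $\cL(V)$ consist of those $v\in\Gamma(Q\cap V,\cE)$ for which $[v,v]$, formed with $\re\lambda$ in place of $\lambda$, has finite mass on compact subsets of $V$. Then $\cL$ is a $K_\C$ stable subsheaf of $\cI$ and of $\cI'$. It equals $\cE$ on $X^\circ$, and $\Gamma(X,\cL)=M^+$. For $v,w\in\cL(V)$, formula \eqref{E:measure} defines a measure $[v,w]$ on all of $V$.

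In the next two lemmas, $V$ is an affine open set that meets $Q$ and over which $G_\C\to X$ has a section $\varsigma$. We fix $f\in\cO(V)$ that vanishes on $\partial Q\cap V$ but not identically on $Q\cap V$.

\begin{lemma}\label{L:monomial}
\begin{enumerate}
\item The sheaf $\cL$ is quasi-coherent. For fixed $E$ and $w$, the condition $w\in\cL(V)$ is open in $\lambda$.
\item Let $w\in\cL(V)$, and let $u$ be a section of $\cE$ on $Q\cap\{f\ne0\}$. The measure $T_s(u)=|f|^{2s}[u,w]$ on $V$, defined for $\re s\gg0$, continues as a distribution holomorphically to a neighborhood of $\re s\ge0$. If also $u\in\cL(V)$, then $T_0(u)=[u,w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an irreducible subvariety $\Sigma\subset K_\C$ that maps dominantly and generically finitely to $Q$. Up to the degree of this map, \eqref{E:measure} may be computed on $\Sigma$. Write $k=\varsigma(kx)b(k)$, and write $\lambda+\rho=\sum c_j\beta_j$ in terms of the simple roots. The integrand for $[u,w]$ becomes
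\[
 \sum_r u_r\overline{w_r}\ \prod_j|b^{\beta_j}|^{2c_j}\ \varphi(\varsigma(kx))\ |\eta|^2 .
\]
Here $u_r,w_r$ are the components in an orthonormal basis of $E$, and $\eta$ is a rational top form. By Hironaka's theorem, $\Sigma$ has a smooth model, proper over $V$, on which $f$, $\eta$ and the nonzero functions among $u_r$, $w_r$, $b^{\beta_j}$ are locally monomials times units. So $\la T_s(u),\varphi\ra$ is a finite sum of integrals
\[
 \int\prod_i z_i^{p_i}\,\bar z_i^{\,q_i}\,|z_i|^{2\kappa_i+2n_is}\ \psi_s(z)\,dz\,d\bar z .
\]
The integers $p_i$ come from $u_r\eta$, the integers $q_i$ from $w_r\eta$, and the integers $n_i\ge0$ from $f$. Each $\kappa_i$ is an affine function of $\lambda$ with real coefficients. The function $\psi_s$ is smooth, compactly supported, and entire in $s$.

Taking $u=w$, we see that $w\in\cL(V)$ if and only if
\begin{equation}\label{E:exponents}
 q_i+\re\kappa_i>-1
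\end{equation}
for all the finitely many exponents that occur. This is an open condition. If we also make a given $h\in\cO(V)$ monomial, we see that $h^Nw\in\cL(V)$ for large $N$ whenever $w\in\cL(\{h\ne0\})$. This proves (1).

For (2), consider first a variable with $n_i=0$. The general point of $z_i=0$ lies over $Q\cap\{f\ne0\}$, so $p_i+\re\kappa_i>-1$, and the integral converges in this variable. In each variable with $n_i>0$, integrate by parts $N$ times with respect to $\bar z_i$. For large $N$ the new integral converges near $\re s\ge0$. The denominators produced are $q_i+\kappa_i+n_is+j$ with $1\le j\le N$, and they have positive real part there by \eqref{E:exponents}. This gives the continuation. The last assertion follows by dominated convergence.
\end{proof}

\begin{lemma}\label{L:relation}
Let $v_i,w\in\cL(V)$ and $P_i\in\cD_\lambda(V)$. If $\sum P_iv_i=0$ in $\cI$, then $\sum P_i[v_i,w]=0$ on $V$.
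\end{lemma}

\begin{proof}
On $\{f\ne0\}$, Leibniz's rule gives
\[
 |f|^{2s}P_i=(P_i+sR_i(s)f^{-N})\,|f|^{2s}
\]
for some $N$ and some $R_i(s)\in\cD_\lambda(V)[s]$. On that set we also have $\sum P_i[v_i,w]=0$. Hence
\[
 \sum_i P_iT_s(v_i)+s\sum_i R_i(s)T_s(f^{-N}v_i)=0
\]
off $\{f=0\}$. For $\re s\gg0$, each $T_s(\,\cdot\,)$ is a locally finite measure times a high power of $|f|$. Cutting off near $\{f=0\}$ therefore shows that the identity holds on $V$. Now continue to $s=0$ by Lemma \ref{L:monomial}.
\end{proof}

Let $\cN=\cD_\lambda\cL\subset\cI$ and $\cN'=\cD_{\bar\lambda}\cL\subset\cI'$. These are nonzero equivariant submodules, so they contain $\cM$ and $\cM'$. By Lemma \ref{L:relation} and its complex conjugate, the formula
\[
 \Big[\sum_i P_iv_i,\sum_j P'_jw_j\Big]=\sum_{i,j}P_i\overline{P'_j}\,[v_i,w_j],\qquad v_i,w_j\in\cL,
\]
defines a pairing $\cN\times\cN'\to\Db_\lambda$ on all of $X$. It is $K_\C$ equivariant and extends \eqref{E:local}.

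\section{A proof of Theorem \ref{T:integral}}

\subsection{Taylor coefficients}
For global sections $v$ of $\cN$ and $w$ of $\cN'$, put $(v,w)=\la[v,w],m_\lambda\ra$. This pairing is $K$ invariant, since $m_\lambda$ is $U$ invariant.

\begin{lemma}\label{L:taylor}
For $Y\in i\fu_0$ we have $(Yv,w)=(v,Yw)$ and
\[
 \frac{d^n}{dt^n}\Big|_{t=0}\cP[v,w](\exp tY)=2^n(Y^nv,w).
\]
If $\cM'$ has a nonzero global section and $(v,w)=0$ for all $w\in M'$, then $v=0$. The same holds with the two sides exchanged.
\end{lemma}

\begin{proof}
An element $Z\in\g$ acts on $[v,w]$ by $[Zv,w]+[v,Zw]$. For $Z\in\fu_0$ this distribution annihilates $m_\lambda$. Taking $Y=iZ$ gives the first identity. The derivative equals $\sum_j\binom nj(Y^jv,Y^{n-j}w)$, which gives the second.

Suppose that $(v,M')=0$. Then $(Y^nv,w)=(v,Y^nw)=0$ for $w\in M'$. By analyticity, $\cP[v,w]$ vanishes on $U\exp(i\fu_0)=G_\C$. So $[v,w]=0$ by (P1). Since $\cM'$ is irreducible, it is generated by $M'$. Thus $v$ pairs to zero with every local section of $\cI'$ on $X^\circ$, and $v=0$ by \eqref{E:local}.
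\end{proof}

\begin{lemma}\label{L:generate}
We have $\cN=\cM$ and $\cN'=\cM'$. If $M\ne0$, then $M'\neq0$.
\end{lemma}

\begin{proof}
The formation of $\cM$ and $\cN$ commutes with tensoring by the line bundle $L$ of weight $2\rho$. So for the first assertion we may assume that $\lambda$ is regular. Then $M'$ is irreducible. Lemma \ref{L:taylor} embeds $\Gamma(X,\cN)$ in the $K$ finite conjugate dual of $M'$, on which $\g$ acts through the conjugation with respect to $\fu_0$. That dual is irreducible. Hence $\Gamma(X,\cN)=\Gamma(X,\cM)$, and $\cN=\cM$. The case of $\cN'$ is symmetric.

Now let $\lambda$ be arbitrary, and let $V_{2\rho}$ be the finite dimensional representation of highest weight $2\rho$. By the translation principle \cite{Mi}, $M$ is the summand of $V_{2\rho}\otimes\Gamma(X,\cM\otimes L)$ with generalized infinitesimal character $\lambda$. Likewise $M'$ is the summand of $V_{2\rho}\otimes\Gamma(X,\cM'\otimes L)$ belonging to $\bar\lambda$. The regular case and a $U$ invariant inner product on $V_{2\rho}$ give a nondegenerate $\fu_0$ invariant pairing between the two tensor products. It puts these two summands in duality.
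\end{proof}

\subsection{The proof}
Lemma \ref{L:generate} gives $M^+\subset M$ and $M^+\subset M'$, and shows that $[\,,\,]$ is defined on $M\times M'$. Assertion (1) follows from Lemma \ref{L:taylor} and admissibility.

For (2), replace $Y$ by $tY$. Both sides are real analytic in $t\in\R$, and Lemma \ref{L:taylor} says that their Taylor series at $0$ agree. Assertion (3) is (2) combined with \eqref{E:measure}.

It remains to show that $M^+$ is finite dimensional. Let $\|\cdot\|$ be the norm that defines $M^+$. Changing variables in the integral gives
\[
 \|kv\|^2\le\|v\|^2\sup_{u\in U}m_{\re\lambda}(ku),\qquad k\in K_\C .
\]
For $k=\exp Z$ with $Z\in i\k_0$, the supremum is at most $e^{2|\re\lambda+\rho||Z|}$. So every weight of $K$ in $M^+$ has length at most $|\re\lambda+\rho|$. As $M$ is admissible, $M^+$ is finite dimensional.\qed

\section{Li positivity}

\subsection{A proof of Theorem \ref{T:main}}
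If $\lambda$ is real and $v=w\in M^+$, the integrand in \eqref{E:integral} is nonnegative. This proves that the conditions are sufficient.

Conversely, assume \eqref{E:positive}. By Theorem \ref{T:integral}(1), $\ell_w=(\,\cdot\,,\Phi w)$ for a nonzero linear map $\Phi:W\to M'$. This map commutes with $K$, and hence with $K_\C$. For $u\in U$, $Y\in\p_0$ and $k\in K_\C$, Theorem \ref{T:integral}(2) gives
\[
 \cP[w,\Phi w](u\exp(Y)k)=\cP[kw,\Phi kw](\exp Y)=\ell_{kw}(\exp(2Y)kw)\ge0 .
\]
By Mostow's decomposition $G_\C=U\exp(\p_0)K_\C$, we have $\cP[w,\Phi w]\geq0$ everywhere.

Let $p$ and $q$ be the largest normal orders that occur in $W$ and in $\Phi W$. The terms of order $p$ define a $K_\C$ equivariant map from $W$ to the sections of $\cE\otimes\operatorname{Sym}^p(\text{normal bundle})$. Hence the values at $x$ of the coefficients $v_I$, for $v\in W$ and $|I|=p$, span a nonzero $S$ stable subspace of $E$. This subspace is $E$, by irreducibility. The same holds for $\Phi W$ and $q$. So there are $v,w\in W$ for which the expansion \eqref{E:local} of $[v,\Phi w]$ has a nonzero term with $|I|=p$ and $|J|=q$.

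By polarization, $[w,\Phi w]\ne0$ for some $w$. By (P1) and (P2), $\lambda$ is real and every $[w,\Phi w]$ is a positive measure. By polarization again, every $[v,\Phi w]$ is a complex measure. A measure cannot contain a nonzero term of \eqref{E:local} with $(I,J)\ne(0,0)$. Therefore $p=q=0$, and both $W$ and $\Phi W$ consist of sections of $\cE$.

Consider the surjective $S$ maps $e,e':W\to E$ given by $e(w)=w(1)$ and $e'(w)=(\Phi w)(1)$. The density of $[w,\Phi w]$ at $x$ is nonnegative, so $(e(w),e'(w))\ge0$ for all $w$. The form $(e(v),e'(w))$ is therefore Hermitian. Its left and right kernels coincide, which means that $\ker e=\ker e'$. By Schur's lemma $e'=ce$, and $c>0$. Consequently
\[
 (\Phi w)(k)=e'(k^{-1}w)=c\,e(k^{-1}w)=c\,w(k),\qquad k\in K_\C .
\]
Thus $\Phi=c$. Finally, $[w,w]$ is a positive measure on the compact space $X$, and its restriction to $X^\circ$ is \eqref{E:measure}. That restriction has finite mass, so $w\in M^+$.

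For the last assertion of the theorem, take $W=M(\alpha)$. Given an invariant inner product on $W$, let $\ell_w$ be the inner product with $w$, extended by zero on the other isotypic components.\qed

\subsection{Examples and the Hodge filtration}\label{S:examples}
If $Q$ is closed, then $M^+=\Gamma(Q,\cE)$, which is irreducible by the Borel--Weil theorem. In particular, the minimal $K$ type of a discrete series is its only Li positive $K$ type.

Let $\lambda$ be real. In a local trivialization, $\tau$ is a unitary local system. The lowest Hodge piece of the intermediate extension of such a local system is the sheaf of its locally square integrable holomorphic top forms \cite{SZ} (see also \cite{SY}). So $\cL$ is the lowest piece of the Hodge filtration of $\cM$, and $M^+$ is that of $M$. Theorem \ref{T:main} thus says that \emph{a $K$ type of $M$ is Li positive if and only if it occurs in no higher graded piece of the Hodge filtration}. For linear groups, the minimal $K$ types have this property by \cite[Theorem 1.3]{DV}.

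\subsection{Branching rules}
The positivity argument of Li and Sun now applies to all of $M^+$ at once. Let $G_1\subset G$ be a closed, connected, semisimple, $\theta$ stable subgroup, and let $K_1=K\cap G_1$.

\begin{proposition}
Let $M$ and $M_1$ be irreducible modules for $G$ and $G_1$, with real infinitesimal characters. Assume that every product of a matrix coefficient of $M$ with one of $M_1^c$ is integrable on $G_1$. Then
\[
 \dim\Hom_{\g_1,K_1}(M,M_1)\ge\dim\Hom_{K_1}(M^+,M_1^+).
\]
\end{proposition}

\begin{proof}
Let $\mathrm{pr}:M\to M^+$ be the orthogonal projection for $(\,,\,)$. Let $c$ and $c_1$ be the compressions of the group actions to $M^+$ and $M_1^+$. For $\phi\in\Hom_{K_1}(M^+,M_1^+)$, the integral
\[
 B_\phi(v,\ell)=\int_{G_1}\ell\big(g^{-1}\phi\,\mathrm{pr}(gv)\big)\,dg
\]
is a $(\g_1,K_1)$ invariant bilinear form on $M\times M_1^c$. So it defines a homomorphism $M\to M_1$. For an orthonormal basis $v_i$ of $M^+$,
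\[
 \sum_iB_\phi\big(v_i,(\,\cdot\,,\phi v_i)\big)=\int_{G_1}\operatorname{Tr}\big(\phi^*c_1(g^{-1})\phi\,c(g)\big)\,dg .
\]
At $g=k\exp Y$ the integrand is $\operatorname{Tr}(\phi^*c_1(\exp(-Y))\phi\,c(\exp Y))$. This is nonnegative by Theorem \ref{T:main}, and positive at $Y=0$ if $\phi\ne0$. Hence $\phi\mapsto B_\phi$ is injective.
\end{proof}

\section{Principal series}

\subsection{The inequalities}
We use the notation of Section \ref{S:sizes}. Let $x$ be the Borel subalgebra spanned by $\h$ and the negative root spaces. Its orbit $Q$ is open, and $S\subset(M_0)_\C$.

Let $\delta$ be an irreducible representation of $M_0$ with highest weight $\chi$. Let $E$ be its quotient by the images of the negative root vectors of $\m$. By the Borel--Weil theorem, $I(\delta)=\Gamma(Q,\cE)$ is the $K$ finite part of $\operatorname{Ind}_{M_0}^K\delta$. Its $\alpha$ component is spanned by the functions
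\begin{equation}\label{E:xi}
 F(k)=\xi(k^{-1}u),\qquad u\in W_\alpha,\quad \xi\in\Hom_S(W_\alpha,E).
\end{equation}

For real $\nu\in\fa^*$ put $\lambda=\chi+\rho_\m+\nu$. Then $\Gamma(X,\cI)$ is the principal series $I(\delta,\nu)$, realized on $I(\delta)$. It is obtained by normalized induction from the minimal parabolic subgroup belonging to the negative roots \cite{HMSW}. If $\lambda$ is regular and dominant, then $\nu$ is strictly dominant, and $\Gamma(X,\cM)$ is the unique irreducible submodule $J(\delta,\nu)$. The space $J(\delta,\nu)^+$ consists of those $F$ for which the function
\[
 \|F\|_\nu(kx)=\|F(k)\|\,e^{(\lambda-\rho)H(k)}
\]
is square integrable for the $U$ invariant measure on $X$. We use the notation $\|F\|_\nu$ for all real $\nu$.

For an indivisible positive restricted root $\gamma$, let $G_\gamma$ be the connected simple subgroup of real rank one generated by the root spaces of $\pm\gamma$. Put $K_\gamma=K\cap G_\gamma$. Let $\cB$ be the set of roots in $\Delta^+\setminus\Delta_\m$ that are simple for some $G_\gamma$. Each $\gamma$ contributes one or two roots. For split groups and for complex groups, $\cB=\Delta^+$.

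For $\beta\in\cB$ and $0\ne F\in I(\delta)$, let $Z_\beta$ act by right differentiation and put
\[
 d_\beta(F)=\begin{cases}
 \max\{d\mid Z_\beta^dF\neq0\},&\beta\text{ complex},\\[2pt]
 \max\{|n|-1\mid F\text{ has a component with }Z_\beta=in\},&\beta\text{ real}.
 \end{cases}
\]
Let $d_\beta(\alpha,\delta)$ be the maximum of $d_\beta(F)$ over $I(\delta)(\alpha)$. By \eqref{E:xi}, it is computed by linear algebra in $W_\alpha$. Finally, write $\nu_t=\nu+t\rho_\fa$.

\begin{theorem}\label{T:explicit}
Assume that $\lambda$ is regular and dominant and that $\alpha$ occurs in $I(\delta)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha$ is Li positive in $J(\delta,\nu)$, and has the same multiplicity there as in $I(\delta,\nu)$.
\item[(b)] $I(\delta)(\alpha)\subset J(\delta,\nu_t)$ for all $t\ge0$.
\item[(c)] $\lambda_\beta>d_\beta(\alpha,\delta)$ for all $\beta\in\cB$.
\end{enumerate}
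\end{theorem}

When $I(\delta,\nu)$ is irreducible, (c) is therefore necessary and sufficient for Li positivity. The proof needs two lemmas.

\subsection{Behavior at the boundary}
For $\beta\in\Pi$, let $\ell_\beta\cong\mathbb P^1$ be the line of type $\beta$ through $x$. It lies in $Q$ if $\beta\in\Pi_0$. Otherwise it meets $\partial Q$ in one point if $\beta$ is complex, and in two points if $\beta$ is real \cite[Lemma 5.1]{Vo}. The orbits of these points have codimension one. Every orbit of codimension one arises in this way, since its closure cannot be a union of lines of each type.

We say that $F$ has order $a$ along such an orbit if $\|F\|_\nu\asymp|y|^a$ at its general point, where $y$ is a local equation of the orbit.

\begin{lemma}\label{L:boundary}
Let $\beta\in\Pi\setminus\Pi_0$. The least order of $F\neq0$ along the orbits that meet $\ell_\beta\cap\partial Q$ is
\[
 a_\beta=\begin{cases}\lambda_\beta-d_\beta(F)-1,&\beta\text{ complex},\\[2pt]
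 \frac12(\lambda_\beta-d_\beta(F))-1,&\beta\text{ real}.\end{cases}
\]
If all $a_\beta\ge0$, then $\|F\|_\nu$ is bounded. If some $a_\beta=-1$, then $F$ is not a section of $\cM$.
\end{lemma}

\begin{proof}
The map $K_\C\times\ell_\beta\to X$ is a submersion. So we may compute the orders along the curves $k\ell_\beta$ with $k$ general.

If $\beta$ is complex, then $\theta\beta$ is a negative root other than $-\beta$. Hence $\exp(zZ_\beta)$ is $\exp(zX_\beta)$ times a unipotent element of $B$. As $z\to\infty$, a computation in $\mathrm{SL}_2$ gives
\[
 e^{(\lambda-\rho)H(k\exp zZ_\beta)}\asymp|z|^{1-\lambda_\beta}.
\]
The function $F(k\exp zZ_\beta)$ is a polynomial of degree $d_\beta(F)$, and $y=1/z$. This gives the first formula.

If $\beta$ is real, the point $k\exp(irZ_\beta)x$ tends to the two boundary points as $r\to\pm\infty$, with $|y|\asymp e^{-2|r|}$. Here
\[
 e^{(\lambda-\rho)H(k\exp irZ_\beta)}\asymp(\cosh2r)^{(1-\lambda_\beta)/2}.
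\]
The component of $F$ with $Z_\beta=in$ is multiplied by $e^{-nr}$. This gives the second formula.

In a local trivialization near any point of $X$, $F$ is a holomorphic section of a flat unitary bundle on $Q$. So $\log\|F\|_\nu$ is the sum of a plurisubharmonic function on $Q$ and a smooth function on $X$. If all $a_\beta\geq0$, the former is locally bounded above along the orbits of codimension one, and so extends across them. It then extends across the rest of $\partial Q$, which has codimension at least two. Hence $\|F\|_\nu$ is bounded.

Near a general point of a boundary divisor, choose an orthonormal flat frame $e_j$ of eigenvectors of the monodromy. Then $\cL=\bigoplus y^{b_j}\cO e_j$ with $-1<b_j\le0$. By Lemma \ref{L:generate}, $\cM=\cD_\lambda\cL$, so the sections of $\cM$ have no pole in the components with $b_j=0$. A section of order $-1$ has such a pole.
\end{proof}

\begin{lemma}\label{L:rankone}
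Let $G$ be simple of real rank one, let $\lambda$ be regular and dominant, and let $0\neq F\in I(\delta)$. If $\lambda_\beta>d_\beta(F)$ for all $\beta\in\Pi\setminus\Pi_0$, then $F\in J(\delta,\nu)^+$. Otherwise $F\notin J(\delta,\nu_t)$ for some $t\geq0$.
\end{lemma}

\begin{proof}
If an inequality fails, increase $\nu$ until it becomes an equality. Then $a_\beta=-1$, and Lemma \ref{L:boundary} gives the second assertion.

Now suppose that the inequalities hold, so that $a=\min a_\beta>-1$. If some simple root is real, then $\g=\mathfrak{sl}_2$ and $X$ is a curve, so $\|F\|_\nu$ is square integrable. Otherwise $\Pi\setminus\Pi_0$ consists of one or two complex roots, which have the same length and the same restriction to $\fa$. Choose $\phi\in\fa^*$ with $\phi_\beta=1$ for these roots. Then
\[
 \|F\|_\nu=\|F\|_{\nu-a\phi}\cdot\|\mathbf 1\|_{\rho_\fa+a\phi},
\]
where $\mathbf 1$ is the constant function in $I(\mathrm{triv})$. The first factor is bounded, by Lemma \ref{L:boundary}.

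The infinitesimal character $\rho+a\phi$ is regular and dominant, because $a>-1$. The standard intertwining operator multiplies $\mathbf 1$ by a positive integral, so $\mathbf 1\in J(\mathrm{triv},\rho_\fa+a\phi)$. Its matrix coefficient is a spherical function with real parameter, and is therefore positive. By Theorem \ref{T:main}, the second factor is square integrable.
\end{proof}

\subsection{A proof of Theorem \ref{T:explicit}}
Put $W=I(\delta)(\alpha)$ and
\[
 \Omega=\{t\ge0\mid W\subset J(\delta,\nu_t)^+\}.
\]
By Theorems \ref{T:integral} and \ref{T:main}, (a) means that $0\in\Omega$. The set $\Omega$ is open in $[0,\infty)$ by Lemma \ref{L:monomial}, and it contains all large $t$ by Lemma \ref{L:boundary}. For $r\geq0$ we have $\|F\|_{\nu_{t+r}}=\|F\|_{\nu_t}\|\mathbf 1\|_{(1+r)\rho_\fa}$, and the last factor is bounded by Lemma \ref{L:boundary}. So $\Omega$ is an interval, unbounded above. In particular (a) implies (b).

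Assume (b), and let $t_0=\inf\Omega$. For $t\in\Omega$ there is an invariant inner product on $W$ for which $\alpha$ is Li positive in $J(\delta,\nu_t)$. Rescale these inner products to lie on a fixed sphere in the space of Hermitian forms. Along a sequence $t\to t_0$, they converge to a nonzero invariant form. The matrix coefficients of $I(\delta,\nu_t)$ are continuous in $t$, and $W\subset J(\delta,\nu_{t_0})$ by (b). So the limit form defines a nonzero map $w\mapsto\ell_w$ that satisfies \eqref{E:positive} for $J(\delta,\nu_{t_0})$. Theorem \ref{T:main} gives $t_0\in\Omega$. Since $\Omega$ is open, $t_0=0$. This proves (a).

It remains to compare (b) and (c). We recall the following from \cite{KS,Wa}. The module $J(\delta,\nu_t)$ is the image of the standard intertwining operator from the opposite principal series. As an endomorphism of $I(\delta)$, this operator is a product of operators $A_\gamma$, one for each indivisible positive restricted root. Each $A_\gamma$ is right convolution with a measure on $K_\gamma$ that is invariant under conjugation by $M_0$. The same measure defines the standard operator of $G_\gamma$, with the restricted parameter.

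Since $W$ is finite dimensional, $W\subset J(\delta,\nu_t)$ if and only if every $A_\gamma$ maps $W$ onto itself. In \eqref{E:xi}, $A_\gamma$ replaces $\xi$ by $\xi C_\gamma$. Here $C_\gamma\in\operatorname{End}W_\alpha$ commutes with $M_0$ and preserves every $K_\gamma$ submodule. As $W_\alpha$ is semisimple under $M_0$, the image of $\xi\mapsto\xi C_\gamma$ consists of those $\xi$ that vanish on $\ker C_\gamma$.

The restrictions to $K_\gamma$ of the functions \eqref{E:xi} lie in a finite sum of principal series of $G_\gamma$. Its infinitesimal character is the restriction of $\lambda+t\rho_\fa$, which is regular and dominant. Apply the description of the image to $G_\gamma$. It shows that $\xi$ vanishes on $\ker C_\gamma$ if and only if all the restrictions $\xi(k^{-1}u)|_{K_\gamma}$ lie in the sum of the irreducible submodules. By Lemma \ref{L:rankone}, this holds for all $\xi$ and all $t\geq0$ if and only if $\lambda_\beta>d_\beta(\alpha,\delta)$ for the roots $\beta\in\cB$ that restrict to $\gamma$. Hence (b) is equivalent to (c).\qed

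\section{A proof of Theorem \ref{T:size}}

\subsection{A bound in terms of $\nu$}
Put $r_\beta(\alpha)=s_\beta(\alpha)$ for complex $\beta$, and $r_\beta(\alpha)=\max(s_\beta(\alpha)-1,0)$ for real $\beta$.

\begin{proposition}\label{P:nu}
Let $M$ be an irreducible subquotient of $I(\delta,\nu)$, with $\nu$ real and dominant, and let $\alpha$ occur in $M$. Suppose that
\begin{equation}\label{E:nu}
 \la\nu+\rho_\m,\beta^\vee\ra>r_\beta(\alpha)
\end{equation}
for all $\beta\in\Pi\setminus\Pi_0$. Then $M=J(\delta,\nu)$, and $\alpha$ is Li positive in $M$.
\end{proposition}

\begin{proof}
First we show that \eqref{E:nu} holds for all $\beta\in\cB$, by induction on the height of $\gamma=\beta|_\fa$. If $\gamma$ is simple, then $\beta\in\Pi$. Otherwise some simple restricted reflection lowers the height of $\gamma$. Represent it by an element $k\in K$ that preserves $\fa$, $\ft$ and the positive roots of $\m$. Then $k\beta\in\cB$. Replacing $\beta$ by $k\beta$ changes neither $r_\beta(\alpha)$ nor $\la\rho_\m,\beta^\vee\ra$, and it does not increase $\nu_\beta$. This completes the induction.

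Next we show that, for $\beta\in\cB$,
\begin{equation}\label{E:d}
 \max(d_\beta(\alpha,\delta),0)\le\chi_\beta+r_\beta(\alpha).
\end{equation}
For real $\beta$ this is clear, since $\chi_\beta=0$. Let $\beta$ be complex, and put $H_\beta=\frac12(\beta^\vee+\theta\beta^\vee)$. The sum $\beta+\theta\beta$ is not a root, for otherwise $[X_\beta,\theta X_\beta]$ would be a nonzero root vector in $\p$ that commutes with $\fa$. Therefore $\beta(H_\beta)\ge1$. The maps $\xi$ in \eqref{E:xi} vanish on every $\ft$ weight space except that of $\chi$. So if $\xi Z_\beta^d\ne0$, then $\chi-d\beta|_\ft$ is a weight of $W_\alpha$. Evaluating it at $H_\beta$ gives $0\le d\le\chi_\beta+s_\beta(\alpha)$. This proves \eqref{E:d}.

Let $\lambda=\chi+\rho_\m+\nu$. By \eqref{E:nu} and \eqref{E:d}, $\lambda_\beta>\max(d_\beta(\alpha,\delta),0)$ for all $\beta\in\cB$. Also $\lambda_\beta\ge1$ for $\beta\in\Pi_0$. So $\lambda$ is regular and dominant, and Theorem \ref{T:explicit} applies. It shows that $J(\delta,\nu)$ is the only composition factor containing $\alpha$, and that $\alpha$ is Li positive in it.
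\end{proof}

\subsection{The proof}
By Harish-Chandra's subquotient theorem, $M$ is a subquotient of some $I(\delta,\nu)$. Here $\nu$ is real, since $\lambda$ is. We may take $\nu$ dominant, because the composition factors of a principal series are invariant under the restricted Weyl group. Put $\Lambda=\chi+\rho_\m+\nu$, and write $\lambda=w\Lambda$ with $w$ in the Weyl group.

If $G$ is split, then $\chi=\rho_\m=0$ and $\nu=\lambda$. So (2) is Proposition \ref{P:nu}.

For (1), let $R$ be the minimum of $\lambda_\beta$ over $\Pi\setminus\Pi_0$. Thus $R>|\alpha|+1$, and $|\lambda_\beta|\ge R$ for every root $\beta\notin\Delta_\m$. Since $\chi$ is a weight of $W_\alpha$, we have $|\chi_\beta|\le|\alpha|$ for every root.

We claim that $\Lambda=\lambda$. For $\beta\in\Pi_0$ we have $0<\Lambda_\beta=\chi_\beta+1<R$, and so $w\beta\in\Delta_\m$. Hence $w$ preserves $\Delta_\m$ and normalizes the Weyl group $W_\m$ of $\m$. Now let $\beta\in\Delta^+\setminus\Delta_\m$. The numbers $\Lambda_{y\beta}$, for $y\in W_\m$, all have the sign of the root $w\beta$ and have absolute value at least $R$. Their average is at least $\nu_\beta-|\alpha|>-R$, because $\rho_\m$ averages to zero. So they are positive. Thus $\Lambda$ is dominant, which proves the claim.

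Let $w_\m$ be the longest element of $W_\m$. The involution $\iota=-w_\m\theta$ permutes $\Pi\setminus\Pi_0$ and fixes $\nu$ and $\rho_\m$. The weight $\chi+\iota\chi=\chi-w_\m\chi$ is a nonnegative combination of $\Pi_0$. So for $\beta\in\Pi\setminus\Pi_0$,
\[
 2R\le\lambda_\beta+\lambda_{\iota\beta}
 =2\la\nu+\rho_\m,\beta^\vee\ra+\la\chi-w_\m\chi,\beta^\vee\ra
 \le2\la\nu+\rho_\m,\beta^\vee\ra .
\]
Since $R>r_\beta(\alpha)$, Proposition \ref{P:nu} gives (1).

Finally, let $G$ be split. For real dominant $\lambda$ outside a countable union of hyperplanes, $\lambda$ is regular and all the modules $I(\delta,\lambda)$ are irreducible. Suppose that \eqref{E:split} fails for $\beta$. Choose an eigenvector $u\in W_\alpha$ of $Z_\beta$ whose eigenvalue has absolute value $s_\beta(\alpha)$. There are $\delta$ and $\xi\in\Hom_{M_0}(W_\alpha,\delta)$ with $\xi(u)\ne0$. Then $d_\beta(\alpha,\delta)=s_\beta(\alpha)-1\ge\lambda_\beta$. By Theorem \ref{T:explicit}, $\alpha$ is not Li positive in $I(\delta,\lambda)$.\qed

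\subsection{Final remarks}\label{S:final}
For $\mathrm{SL}_2(\R)$ and $\lambda>0$, a $K$ type $n$ of an irreducible principal series is Li positive exactly when $|n|<\lambda+1$. For $\mathrm{SL}_3(\R)$ and the five dimensional $K$ type $\alpha$, we have $s_\beta(\alpha)=2$ for both simple roots. So if one simple coordinate of a generic $\lambda$ is less than $1$, then $\alpha$ fails to be Li positive in some irreducible principal series, however large the other coordinate is. Hence Sun's conjecture is false if the size of $\lambda$ is taken to be its length.

Two limits of these results should be noted. Theorem \ref{T:main} covers every irreducible module and every $K$ type, but we have reduced it to inequalities indexed by roots only in the setting of Theorem \ref{T:explicit}. In the other cases one must check \eqref{E:exponents} on a resolution, or compute the Hodge filtration. Also, we do not claim that the bound in Theorem \ref{T:size}(1) is optimal for groups that are not split.

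\end{document}
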